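\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ass}[prop]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\bf A short proof of the Carleman estimate for\\ fully-discrete 1-D parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

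\begin{abstract}
We give a short, self-contained proof of the Carleman estimate of Gonz\'alez Casanova and
Hern\'andez-Santamar\'ia for the implicit Euler, finite difference approximation of the 1-D heat
operator. It rests on one exact identity on the space-time lattice, which compares the weighted
norms of the scheme and of its adjoint. The proof needs a weaker restriction on the time step $k$
than the original one. It also yields uniformly bounded controls that reach a target of size
$e^{-c/(h+k)}$ for linear and semilinear equations, where $h$ is the mesh size.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $\Omega=(0,L)$, let $T>0$ and let $\omega\subset\Omega$ be open and nonempty. Every solution of
\[
\begin{cases}
y_t-y_{xx}=\one_\omega v&\text{in }(0,T)\times\Omega,\\
y(t,0)=y(t,L)=0&\text{in }(0,T),\\
y(0,\cdot)=y_0\in L^2(\Omega)
\end{cases}
\]
can be brought to rest at time $T$ by a suitable control $v\in L^2((0,T)\times\omega)$; see
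\cite{LR95,FI96}. In \cite{FI96} this is deduced from a Carleman estimate for the adjoint operator
$-\partial_t-\partial_x^2$. Gonz\'alez Casanova and Hern\'andez-Santamar\'ia \cite{GCHS} proved a
version of that estimate in which both variables are discrete. The purpose of this paper is to
prove their theorem by a simpler argument.

\subsection{Discrete setting}

Let $N,M\ge1$ be integers, $h=L/(N+1)$ and $k=T/M$. Put $x_i=ih$ and $t_n=nk$, for integer and
half-integer indices. We work with real grid functions
\begin{equation}\label{eq:u}
u=(u_i^n)_{1\le n\le M+1,\ 0\le i\le N+1},\qquad u^n_0=u^n_{N+1}=0,
\end{equation}
where $u_i^n$ is attached to the point $(t_{n-1/2},x_i)$. Define
\begin{gather*}
(D_tu)^n=\frac{u^{n+1}-u^n}{k},\qquad
(\partial_hu)_{i+1/2}=\frac{u_{i+1}-u_i}{h},\qquad
(D_hu)_i=\frac{u_{i+1}-u_{i-1}}{2h},\\
(\Delta_hu)_i=\frac{u_{i+1}-2u_i+u_{i-1}}{h^2},\qquad
\cL u=-D_tu-\Delta_hu .
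\end{gather*}
A function of $(t,x)$ carrying the indices $n,i$ is evaluated at $(t_{n-1/2},x_i)$. For a function
$p$ on the nodes we set $\int_\Omega p=h\sum_{i=1}^Np_i$, and for a function on the midpoints
$\int_\Omega p=h\sum_{i=0}^Np_{i+1/2}$. The associated inner product and norm are $(\cdot,\cdot)$
and $|\cdot|_{L^2}$. Finally, $\iint_Qp=k\sum_{n=1}^M\int_\Omega p^n$, and $\iint_{Q_\cB}p$ is the
same sum restricted to the nodes $x_i\in\cB$.

In the notation of \cite{GCHS}, $k=\triangle t$ and $u^n=q^{n-1/2}$, while $D_tu$, $D_hu$ and
$\cL u$ are $\overline D_tq$, $\overline{\partial_h\bar{\mathtt t}^-q}$ and $L_{\mathcal D}q$. The
boundary values of $u^{M+1}$ do not enter any estimate below, so setting them to zero in
\eqref{eq:u} is no restriction.

We briefly review the known approaches to discrete Carleman estimates.

\smallskip
\textbf{Discrete calculus on the weights.} Space-discrete estimates were proved in
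\cite{BHL10,BLR14}, and time-discrete ones in \cite{BHS20}. The proof in \cite{GCHS} combines the
two. It conjugates the operator with the weight, splits the result into two groups of three terms,
and estimates the nine cross products. This uses a collection of expansions for iterated
differences and averages of the weight. The same plan has since been carried out for dynamic
boundary conditions \cite{LMPZ}, in higher dimension \cite{Per} and for a fourth-order operator
\cite{BHPS}.

\smallskip
\textbf{Transfer from the continuous estimate.} L\"u and Wang \cite{LW} deduce fully-discrete
estimates from the continuous one by means of weighted error bounds. Their method covers finite
elements and higher dimensions. It allows a Carleman parameter up to
$\min\{h^{-4/5},k^{-2/5}\}$, so it does not reach the scale $h^{-1}$ of \cite{GCHS}.

\smallskip
\textbf{Exact commutators.} For the Laplacian on the whole lattice, Fern\'andez-Bertolin, Roncal,
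R\"uland and Stan \cite[Section 2]{FRRS} compute exactly the commutator of the symmetric and
antisymmetric parts of the conjugated operator, and then expand it by Taylor's formula. See also
\cite{FRS} for the heat equation with continuous time. This is the earlier work closest to our
method.

\subsection{Statement of the main results}

\subsubsection{Carleman estimate}

We use the weights of \cite{GCHS}. Let $\cB_0\subset\subset\cB\subset\Omega$ be nonempty open sets.

\begin{ass}\label{ass:psi}
The function $\psi$ is of class $C^4$ near $\overline\Omega$, its derivative does not vanish on
$\overline\Omega\setminus\cB_0$, and $\psi'(0)>0>\psi'(L)$.
\end{ass}

Every function $\psi$ admitted in \cite{GCHS} has these properties. An example is
$\psi(x)=L^2-(x-x_*)^2$ with $x_*\in\cB_0$. For $K>\|\psi\|_{C(\overline\Omega)}$, $\lambda\ge1$
and $0<\delta\le1/2$, let
\begin{equation}\label{eq:weights}
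\varphi(x)=e^{\lambda\psi(x)}-e^{\lambda K},\qquad
\theta(t)=\frac1{(t+\delta T)(T+\delta T-t)} .
\end{equation}

\begin{theo}\label{thm:carleman}
Let $\psi$ satisfy Assumption~\ref{ass:psi} and let $\lambda$ be large enough. There are constants
$C>0$, $\tau_0\ge1$ and $\epsilon_0>0$, depending only on $\Omega,\cB_0,\cB$ and $\varphi$, with the
following property. Suppose that $T>0$, $0<\delta\le1/2$, $\tau\ge\tau_0(T+T^2)$ and
\begin{equation}\label{eq:cond}
\frac{\tau h}{\delta T^2}\le\epsilon_0,\qquad \frac{\tau k}{\delta^2T^3}\le\epsilon_0 .
\end{equation}
Put $s=\tau\theta$ and $w=e^{2s\varphi}$. Then every $u$ as in \eqref{eq:u} satisfies
\begin{multline}\label{eq:carleman}
\iint_Q s^{-1}w\big(|D_tu|^2+|\Delta_hu|^2\big)+\iint_Q sw|\partial_hu|^2
+\iint_Q sw|D_hu|^2+\iint_Q s^3wu^2\\
\le C\left(\iint_Q w|\cL u|^2+\iint_{Q_\cB}s^3wu^2\right)
+C\min\{h^{-2},k^{-1}\}\left(\int_\Omega(wu^2)^1+\int_\Omega(wu^2)^{M+1}\right).
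\end{multline}
\end{theo}

\begin{rmk}
The theorem of \cite{GCHS} is \eqref{eq:carleman} with $h^{-2}$ in place of the minimum, for small
$h$, and with the second condition in \eqref{eq:cond} replaced by
$\tau^4k/(\delta^4T^6)\le\epsilon_0$. Since $\tau\ge T$,
\[
\frac{\tau k}{\delta^2T^3}=\delta^2\Big(\frac T\tau\Big)^3\frac{\tau^4k}{\delta^4T^6}
\le\frac{\tau^4k}{\delta^4T^6}.
\]
Thus Theorem~\ref{thm:carleman} contains their result.
\end{rmk}

The proof is best explained on a continuous model. If $u(x)$ has compact support and
$w=e^{2s\varphi}$ with $s$ constant, then
\[
\int w|u''|^2-\int \frac{|(wu)''|^2}{w}=8\int s\varphi''w|u'|^2+\text{lower order terms}.
\]
Where $\varphi$ is convex this controls $sw|u'|^2$, and a Hardy inequality then controls
$s^3wu^2$. Comparing an operator with its adjoint in this way is classical; see H\"ormander
\cite{Hor63,Hor65}.

On a lattice, the difference of the two norms is given by a simple exact formula
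(Lemma~\ref{lem:identity}). For the lattice Laplacian it is equivalent to the commutator formula of
\cite{FRRS}. We write it in the original unknown and for an arbitrary stencil, so that the Euler step
is just one more shift. The boundary conditions are handled by extending $u$ by zero. As a result
there is no change of unknown, no splitting into cross products, and no need to track $\lambda$. The
remaining steps are standard summations by parts, all of which are written out.

\subsubsection{Controllability results}

Given a potential $V=(V_i^n)$ and $f\in C^1(\R)$ with $f(0)=0$, consider
\begin{equation}\label{eq:state}
\begin{cases}
\dfrac{y^n-y^{n-1}}k-\Delta_hy^n+V^ny^n+f(y^n)=\one_\omega v^n,&1\le n\le M,\\
y^n_0=y^n_{N+1}=0,&1\le n\le M,
\end{cases}
\end{equation}
with initial datum $y^0\in\R^N$. If $\max|V|+\sup|f'|\le A$ and $kA<1$, each step is a strongly
monotone equation and so has a unique solution.

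\begin{theo}\label{thm:control}
Let $T>0$ and $A\ge0$. There are $C,c,m_0>0$, depending only on $\Omega,\omega,T$ and $A$, such that
the following holds if $h+k\le m_0$ and $\max|V|+\sup|f'|\le A$. For every $y^0\in\R^N$ there is a
control $v$ for which the solution of \eqref{eq:state} satisfies
\begin{equation}\label{eq:control}
\Big(\iint_{Q_\omega}v^2\Big)^{1/2}\le C|y^0|_{L^2},\qquad
|y^M|_{L^2}\le Ce^{-c/(h+k)}|y^0|_{L^2}.
\end{equation}
\end{theo}

\begin{rmk}
The linear and semilinear controllability theorems of \cite{GCHS} assume
$k\le T^{-2}h^{4/\vartheta}$ with $1\le\vartheta\le4$. For $h\le1$ this gives
$h+k\le(1+T^{-2})h$. Put $C_2=2c/(1+T^{-2})$. For small $h$, \eqref{eq:control} then yields
$|y^M|_{L^2}\le C\sqrt{\phi(h)}\,|y^0|_{L^2}$ whenever
$\liminf_{h\to0}\phi(h)e^{C_2/h^{1/\vartheta}}>0$. This is the conclusion of those theorems.
\end{rmk}

\subsection{Outline}

Section~\ref{sec:carleman} contains the whole proof of Theorem~\ref{thm:carleman}.
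Section~\ref{sec:control} derives Theorem~\ref{thm:control}, and Section~\ref{sec:remarks} closes
with two remarks.

\section{Fully-discrete Carleman estimate}\label{sec:carleman}

\subsection{The weights}

We use only the following properties of $\varphi$ and $s$. First, $\varphi\in C^4_c(\R)$ and
\begin{equation}\label{eq:phi}
\varphi''>0\ \text{ and }\ \varphi'\ne0\ \text{ on }\overline\Omega\setminus\cB_0,
\qquad\varphi'(0)>0>\varphi'(L).
\end{equation}
Second, $s\in C^2(I)$ with $I=[-k,T+3k]$, and for a small $\eps\in(0,1)$,
\begin{equation}\label{eq:s}
\eps^{-1}\le s\le h^{-1},\qquad
|s'|\le\min\{\eps s^2,k^{-1}\},\qquad
|s''|\le\min\{\eps s^3,k^{-2}\}\qquad\text{on }I.
\end{equation}
Time weights defined by differential inequalities of this type also appear in \cite{LW}.

\begin{prop}\label{prop:general}
Let $\varphi$ satisfy \eqref{eq:phi}. There are $\eps\in(0,1)$ and $C>0$, depending only on
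$\Omega,\cB_0,\cB$ and $\varphi$, such that \eqref{eq:carleman} holds with $w=e^{2s\varphi}$ whenever
$s$ satisfies \eqref{eq:s}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:carleman} from Proposition~\ref{prop:general}]
The function $\varphi$ in \eqref{eq:weights} has
$\varphi''=\lambda e^{\lambda\psi}(\lambda|\psi'|^2+\psi'')$. Hence it satisfies \eqref{eq:phi} for
large $\lambda$, once it is extended from $\overline\Omega$ to an element of $C_c^4(\R)$.

Take $\tau_0=4/\eps$ and $\epsilon_0=1/10$. By \eqref{eq:cond},
$k/(\delta T)\le\epsilon_0\delta T^2/\tau\le1/20$, so $I\subset[-\delta T/2,T+\delta T/2]$. On this
interval $T^{-2}\le\theta\le2/(\delta T^2)$. From $\theta'=(2t-T)\theta^2$ we get
$|\theta'|\le2T\theta^2$ and $|\theta''|\le10T^2\theta^3$. Therefore
\[
\tau_0\le s\le\frac{2\epsilon_0}h,\qquad
|s'|\le\min\Big\{\frac{2s^2}{\tau_0},\frac{8\epsilon_0}k\Big\},\qquad
|s''|\le\min\Big\{\frac{10s^3}{\tau_0^2},\frac{4\epsilon_0}{k^2}\Big\},
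\]
which implies \eqref{eq:s}.
\end{proof}

The rest of the section proves Proposition~\ref{prop:general}. The positive constants $c,C$, and
those implicit in $\cO(\cdot)$, depend only on $\Omega,\cB_0,\cB$ and $\varphi$. In particular they do
not depend on $\eps$. Since $h\le\eps$ by \eqref{eq:s}, we may assume that $h$ is small. By
\eqref{eq:s},
\begin{equation}\label{eq:w}
|\partial_xw|\le Csw\le Ch^{-1}w,\qquad |\partial_tw|\le C\min\{s^2,k^{-1}\}\,w .
\end{equation}
Hence \emph{$s$ and $w$ change by at most a factor $C$ when $t$ moves by at most $2k$ and $x$ by at
most $2h$}. We use this fact without further mention.

Extend $u$ by zero to all $(n,i)\in\Z^2$. Write $\|u^n\|^2=\int_\Omega(wu^2)^n$ and
\begin{gather*}
E_0=\iint_Qs^3wu^2,\qquad E_1=\iint_Qsw|\partial_hu|^2,\qquad
E_2=\iint_Qs^{-1}w\big(|D_tu|^2+|\Delta_hu|^2\big),\\
G=kh\sum_{n=1}^M\sum_{i=0}^{N+1}sw|D_hu|^2,\qquad G_0=\iint_{Q_{\cB_0}}sw|D_hu|^2,\\
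F=\iint_Qw|\cL u|^2,\qquad E_\cB=\iint_{Q_\cB}s^3wu^2,\qquad
R=\min\{h^{-2},k^{-1}\}\big(\|u^1\|^2+\|u^{M+1}\|^2\big).
\end{gather*}
Let $E=E_0+E_1+E_2$. Since $D_hu$ is the mean of two adjacent values of $\partial_hu$, we have
$G\le CE_1$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
E\le C(F+E_\cB+R).
\end{equation}

If $k>h^2$, we may replace $u^{M+1}$ by $0$. Indeed, in $E$ and $F$ this changes only $(D_tu)^M$ and
$(\cL u)^M$, by $\pm u^{M+1}/k$, and the squared weighted norm of the change is at most
$Ck^{-1}\|u^{M+1}\|^2\le CR$. So we assume that $k\le h^2$ or $u^{M+1}=0$. In both cases
\begin{equation}\label{eq:last}
(h^{-2}+kh^{-4})\|u^{M+1}\|^2\le2R.
\end{equation}

\subsection{An exact identity}

\begin{lem}\label{lem:identity}
Let $\cS\subset\Z^2$ be finite and let $(c_a)_{a\in\cS}$ be real numbers. Put
\[
\cL u(z)=\sum_{a\in\cS}c_au(z+a),\qquad \cL^*u(z)=\sum_{a\in\cS}c_au(z-a).
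\]
For every positive $w=e^\ell$ on $\Z^2$ and every finitely supported real $u$,
\begin{equation}\label{eq:identity}
\sum_{\Z^2}w|\cL u|^2-\sum_{\Z^2}\frac{|\cL^*(wu)|^2}w=\sum_{\Z^2}w\cQ,
\end{equation}
where
\begin{gather*}
\cQ(z)=\sum_{a,b\in\cS}c_ac_b\big(1-e^{-\kappa_{ab}(z)}\big)u(z+a)u(z+b),\\
\kappa_{ab}(z)=\ell(z+a+b)-\ell(z+a)-\ell(z+b)+\ell(z).
\end{gather*}
\end{lem}

\begin{proof}
Expand both squares. In the first sum, $c_ac_b$ multiplies $\sum_zw(z)u(z+a)u(z+b)$. In the second,
after replacing $z$ by $z+a+b$, it multiplies
\[
\sum_z\frac{(wu)(z+b)\,(wu)(z+a)}{w(z+a+b)}=\sum_zw(z)e^{-\kappa_{ab}(z)}u(z+a)u(z+b).\qedhere
\]
\end{proof}

Our operator $\cL$ has this form, with $z=(n,i)$. Its stencil consists of the origin and the vectors
$(0,1)$, $(0,-1)$, $(1,0)$, which we label $+$, $-$, $*$. Their coefficients are
$c_\pm=-h^{-2}$ and $c_*=-k^{-1}$. The origin does not contribute to $\cQ$, because $\kappa_{0b}=0$.
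We apply the lemma with $w=e^{2s\varphi}$ on the rows $0\le n\le M+3$, and $w=1$ on the other rows,
which play no role.

\subsection{Estimate of the centered gradient}

We bound the left-hand side of \eqref{eq:identity} from above and its right-hand side from below.

\begin{lem}[Boundary terms]\label{lem:boundary}
We have $kh\sum_{\Z^2}w\cQ\le F+CR$.
\end{lem}

\begin{proof}
Let $X=\cL u$ and $Y=\cL^*(wu)$, that is,
\[
X^n=\frac{u^n-u^{n+1}}k-\Delta_hu^n,\qquad Y^n=\frac{(wu)^n-(wu)^{n-1}}k-\Delta_h(wu)^n .
\]
The points with $1\le n\le M$ and $1\le i\le N$ contribute $F$ to $kh\sum wX^2$. Elsewhere $X$
vanishes, except on the columns $i=0,N+1$ and the rows $n=0,M+1$. We pair these with parts of
$\sum Y^2/w$ and discard the rest of that sum.

\emph{The columns.} We have $X_0=-h^{-2}u_1$ and $Y_0=-h^{-2}w_1u_1$. Since $\varphi'(0)>0$ and $h$
is small, $w_0\le w_1$. Hence $w_0X_0^2\le Y_0^2/w_0$. The column $i=N+1$ is treated in the same way,
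using $\varphi'(L)<0$.

\emph{The first row.} For $1\le i\le N$ we have $X^0=-u^1/k$ and $Y^1=(wu)^1/k-\Delta_h(wu)^1$, so
\[
w^0|X^0|^2-\frac{|Y^1|^2}{w^1}\le\frac{w^0-w^1}{k^2}|u^1|^2+\frac2k\,u^1\Delta_h(wu)^1 .
\]
By \eqref{eq:w}, $|w^{n+1}-w^n|\le Ckh^{-2}w^n$. Multiplying by $kh$ and summing over $i$, we get at
most $Ch^{-2}\|u^1\|^2$. Dropping $Y^1$ instead gives the bound $Ck^{-1}\|u^1\|^2$. So this row
contributes at most $CR$.

\emph{The last row.} Write $p=u^{M+1}$. For $1\le i\le N$ we have $X^{M+1}=p/k-\Delta_hp$ and
$Y^{M+2}=-w^{M+1}p/k$, so
\[
w^{M+1}|X^{M+1}|^2-\frac{|Y^{M+2}|^2}{w^{M+2}}
=w^{M+1}\Big[\Big(1-\frac{w^{M+1}}{w^{M+2}}\Big)\frac{p^2}{k^2}-\frac2k\,p\,\Delta_hp
+|\Delta_hp|^2\Big].
\]
Multiplying by $kh$ and summing over $i$, we get at most $C(h^{-2}+kh^{-4})\|u^{M+1}\|^2$. This is
at most $CR$ by \eqref{eq:last}.
\end{proof}

At a point $(n,i)$, write $u_\pm=u^n_{i\pm1}$, $u_*=u_i^{n+1}$ and $U=u_+^2+u_-^2+u_*^2$.

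\begin{lem}[The quadratic form]\label{lem:form}
On the rows $0\le n\le M+1$,
\[
\big|\cQ-8s\varphi''|D_hu|^2\big|\le C\eps\big(s|D_hu|^2+s^3U\big).
\]
\end{lem}

\begin{proof}
Let $\sigma=(s^{n+1}-s^n)/k$, so that $|\sigma|\le C\eps s^2$ and $k|\sigma|\le1$. Since
$\ell=2s\varphi$,
\begin{align*}
\kappa_{\pm\pm}&=2s(\varphi_{i\pm2}-2\varphi_{i\pm1}+\varphi_i),&
\kappa_{+-}&=-2s(\varphi_{i+1}-2\varphi_i+\varphi_{i-1}),\\
\kappa_{*\pm}&=2k\sigma(\varphi_{i\pm1}-\varphi_i),&
\kappa_{**}&=2(s^{n+2}-2s^{n+1}+s^n)\varphi_i .
\end{align*}
These numbers are bounded, by \eqref{eq:s}. Hence
$H_{ab}:=1-e^{-\kappa_{ab}}=\kappa_{ab}+\cO(\kappa_{ab}^2)$, and Taylor's formula at $x_i$ gives
\begin{align*}
H_{\pm\pm}&=2sh^2\varphi''\pm2sh^3\varphi'''+\cO(s^2h^4),&
H_{+-}&=-2sh^2\varphi''+\cO(s^2h^4),\\
H_{*\pm}&=\pm2kh\sigma\varphi'+\cO(kh^2|\sigma|),&
H_{**}&=\cO(k^2\eps s^3).
\end{align*}
Insert these in
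\[
\cQ=\frac{H_{++}u_+^2+2H_{+-}u_+u_-+H_{--}u_-^2}{h^4}
+\frac{2u_*(H_{*+}u_++H_{*-}u_-)}{kh^2}+\frac{H_{**}u_*^2}{k^2}
\]
and use $u_+-u_-=2hD_hu$. The result is
\[
\cQ=8s\varphi''|D_hu|^2+\big[4s\varphi'''(u_++u_-)+8\sigma\varphi'u_*\big]D_hu
+\cO\big(s^2+|\sigma|+\eps s^3\big)U .
\]
Since $1\le\eps s$, the bracket is $\cO(\eps s^2U^{1/2})$ and the last term is $\cO(\eps s^3U)$.
Young's inequality ends the proof.
\end{proof}

We now multiply the inequality of Lemma~\ref{lem:form} by $khw$ and sum. The form $\cQ$ vanishes
unless $0\le n\le M+1$ and $0\le i\le N+1$, and $D_hu=0$ on the row $n=0$. Since $s\le h^{-1}$, the
terms involving $u^{M+1}$ add up to at most $Ckh^{-3}\|u^{M+1}\|^2\le CR$ in absolute value, by
\eqref{eq:last}. The other error terms add up to at most $C\eps(G+E_0)\le C\eps E$. Finally,
$\varphi''\ge c-C\one_{\cB_0}$ on $\overline\Omega$ by \eqref{eq:phi}. With
Lemma~\ref{lem:boundary} we obtain
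\begin{equation}\label{eq:G}
G\le C(F+R+G_0)+C\eps E .
\end{equation}

\subsection{Adding the other terms and removing the local gradient}

Three summations by parts remain. The first is a weighted Hardy inequality.

\begin{lem}\label{lem:hardy}
We have $E_0\le C(G+E_\cB)$.
\end{lem}

\begin{proof}
Fix $1\le n\le M$ and let $\beta=\varphi'w$. For $1\le i\le N$, the mean value theorem gives
$\xi\in(x_{i-1},x_{i+1})$ such that
\[
(D_h\beta)_i=\big(2s\varphi'(\xi)^2+\varphi''(\xi)\big)w(\xi).
\]
If $x_i\notin\cB$, then $\xi\in\Omega\setminus\cB_0$ because $h$ is small. So \eqref{eq:phi} gives
$D_h\beta\ge(c-C\one_\cB)sw$ at these $N$ nodes. On the other hand,
\[
\sum_{i\in\Z}(D_h\beta)_iu_i^2=-\sum_{i\in\Z}\beta_iD_h(u^2)_i
=-\sum_{i=0}^{N+1}\beta_i(u_{i+1}+u_{i-1})(D_hu)_i .
\]
Multiply by $khs^2$ and sum over $n$. The Cauchy--Schwarz inequality gives
$cE_0-CE_\cB\le C(E_0G)^{1/2}$, and the claim follows.
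\end{proof}

The second is the usual energy estimate for the implicit Euler scheme.

\begin{lem}\label{lem:energy}
We have $E_2\le C(F+R+E_1)$.
\end{lem}

\begin{proof}
Let $\mu=w/s$. By \eqref{eq:s} and \eqref{eq:w}, $|\partial_x\mu|\le Cw$ and
$|\partial_t\mu|\le Csw$. Since $s\ge1$,
\[
F\ge\iint_Q\mu|\cL u|^2=E_2+2\iint_Q\mu\,D_tu\,\Delta_hu .
\]
Put $d_i^n=(\partial_hu)^n_{i+1/2}$. As $D_tu$ vanishes for $i=0,N+1$, summation by parts in space
gives
\[
2\iint_Q\mu\,D_tu\,\Delta_hu
=2h\sum_{n=1}^M\sum_{i=0}^N\mu_i^n(d_i^n-d_i^{n+1})d_i^n
-2kh\sum_{n=1}^M\sum_{i=0}^N(\partial_h\mu)^n_{i+1/2}(D_tu)^n_{i+1}d_i^n .
\]
The last term is at most $C(E_1E_2)^{1/2}$ in absolute value. In the first one we use
$2(d^n-d^{n+1})d^n\ge|d^n|^2-|d^{n+1}|^2$ and sum by parts in time. It is then at least
\[
h\sum_{i=0}^N\Big(\sum_{n=2}^M(\mu_i^n-\mu_i^{n-1})|d_i^n|^2-\mu_i^M|d_i^{M+1}|^2\Big)
\ge-CE_1-Ch^{-2}\|u^{M+1}\|^2 .
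\]
By \eqref{eq:last}, $E_2\le F+C\big(R+E_1+(E_1E_2)^{1/2}\big)$, and the claim follows.
\end{proof}

The third is an interpolation inequality.

\begin{lem}\label{lem:interp}
We have $E_1\le C(E_0E)^{1/2}$ and $G_0\le C(E_\cB E)^{1/2}$.
\end{lem}

\begin{proof}
Fix $\eta\in C^1(\overline\Omega;[0,1])$ and let $\beta=\eta sw$. On each row,
\[
\int_\Omega\beta|\partial_hu|^2=-h\sum_{i=1}^Nu_i\Big[\beta_{i+1/2}(\Delta_hu)_i
+\frac{\beta_{i+1/2}-\beta_{i-1/2}}h(\partial_hu)_{i-1/2}\Big].
\]
By \eqref{eq:w}, the bracket is at most
$Cw_i\big(s|(\Delta_hu)_i|+s^2|(\partial_hu)_{i-1/2}|\big)$ in absolute value. Taking $\eta=1$,
summing over $n$ and using the Cauchy--Schwarz inequality gives the first bound.

For the second, take $\eta\in C_c^1(\cB)$ equal to $1$ near $\overline{\cB_0}$. Since $h$ is small,
the bracket vanishes when $x_i\notin\cB$, and $G_0\le C\iint_Q\beta|\partial_hu|^2$. The same
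argument applies.
\end{proof}

\subsection{Conclusion}

Lemmas~\ref{lem:energy} and~\ref{lem:interp} give $E\le C\big(F+R+E_0+(E_0E)^{1/2}\big)$, hence
$E\le C(F+R+E_0)$. We bound $E_0$ by Lemma~\ref{lem:hardy}, then $G$ by \eqref{eq:G}, then $G_0$ by
Lemma~\ref{lem:interp}. This yields
\[
E\le C\big(F+R+E_\cB+(E_\cB E)^{1/2}\big)+C\eps E .
\]
For $\eps$ small enough, Young's inequality gives \eqref{eq:goal}. This proves
Proposition~\ref{prop:general}, and with it Theorem~\ref{thm:carleman}.\qed

\section{Relaxed null controllability}\label{sec:control}

The passage from a Carleman estimate to controllability follows the standard route of
\cite{Boy13,BLR14,GCHS}. We change only the time weight, so as to use the full range allowed by
\eqref{eq:s}. In this section, constants may also depend on $\omega$, $T$ and $A$.

\subsection{A fully-discrete observability inequality}

\begin{prop}\label{prop:obs}
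There are $C,c,m_0>0$ with the following property. If $h+k\le m_0$ and $\max|V|\le A$, then every
$u$ as in \eqref{eq:u} that solves
\begin{equation}\label{eq:adjoint}
(\cL u)^n+V^nu^n=0,\qquad1\le n\le M,
\end{equation}
satisfies
\begin{equation}\label{eq:obs}
|u^1|_{L^2}^2\le C\Big(\iint_{Q_\omega}u^2+e^{-2c/(h+k)}|u^{M+1}|^2_{L^2}\Big).
\end{equation}
\end{prop}

\begin{proof}
Take $\cB=\omega$ and $\varphi$ as in \eqref{eq:weights}, with $K$ so large that $\varphi\le-1$ on
$\overline\Omega$. Let $\tau\ge37$ be a constant to be chosen. Put $m=h+k$ and assume that
$m\le\tau^{-2}$, $k\le T/8$ and $kA\le1/2$.

\textbf{Step 1. The time weight.} Define the smooth function $s>0$ on $I$ by
\[
\frac1s-ms=\frac P\tau,\qquad P(t)=1-16\Big(\frac tT-\frac12\Big)^2 .
\]
The left-hand side is decreasing in $s$, and $-35\le P\le1$ on $I$. It follows first that
$s\ge\tau/2$, and then that $s\le37/(\tau m)\le1/h$. Differentiating, we find
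\[
s'=-\frac{P'}\tau\frac{s^2}{1+ms^2},\qquad
s''=-\frac{P''}\tau\frac{s^2}{1+ms^2}+\frac{2|P'|^2}{\tau^2}\frac{s^3}{(1+ms^2)^3}.
\]
Thus $|s'|\le C\tau^{-1}\min\{s^2,m^{-1}\}$ and $|s''|\le C\tau^{-1}\min\{s^3,m^{-2}\}$, with $C$
depending only on $T$. So \eqref{eq:s} holds for large $\tau$.

For $|t-T/2|\le T/8$ we have $P\ge3/4$, hence $s\le4\tau/3$. At $t_{1/2}$ and $t_{M+1/2}$ we have
$P\le-1$, hence $s\ge1/(\tau m)$.

\textbf{Step 2. Applying the Carleman estimate.} By \eqref{eq:adjoint}, $F\le8A^2\tau^{-3}E_0$. Fix
$\tau$ so large that this term is absorbed in Proposition~\ref{prop:general}. Then
$E_0\le C(E_\cB+R)$.

Taking the inner product of \eqref{eq:adjoint} with $u^n$ gives
$(1-kA)|u^n|_{L^2}\le|u^{n+1}|_{L^2}$. Hence $|u^1|_{L^2}\le e^{2AT}|u^n|_{L^2}$ for
$1\le n\le M+1$. Keeping in $E_0$ only the rows with $|t_{n-1/2}-T/2|\le T/8$, we get
$|u^1|^2_{L^2}\le CE_0$. Also, $s^3w\le s^3e^{-2s}\le1$, so $E_\cB\le\iint_{Q_\omega}u^2$. Finally,
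$\min\{h^{-2},k^{-1}\}\le4m^{-2}$, so
\[
R\le Cm^{-2}e^{-2/(\tau m)}|u^{M+1}|_{L^2}^2\le Ce^{-1/(\tau m)}|u^{M+1}|_{L^2}^2 .
\]
This proves \eqref{eq:obs} with $c=1/(2\tau)$.
\end{proof}

\subsection{The linear case}

We prove Theorem~\ref{thm:control} for $f=0$ by the penalized Hilbert Uniqueness Method
\cite{Boy13}. Let $\phi=e^{-2c/(h+k)}$. For $p\in\R^N$, let $u$ be the solution of
\eqref{eq:adjoint} with $u^{M+1}=p$. Multiplying \eqref{eq:state} by $ku^n$ and summing gives
\begin{equation}\label{eq:duality}
\iint_{Q_\omega}vu=(y^M,p)-(y^0,u^1).
\end{equation}
The functional
\[
J(p)=\frac12\iint_{Q_\omega}u^2+\frac\phi2|p|_{L^2}^2+(y^0,u^1)
\]
has a positive definite quadratic part, so it has a unique minimizer $\hat p$. Let $\hat u$ be the
corresponding solution and take $v=\hat u$. The equation $J'(\hat p)=0$ and \eqref{eq:duality} give
$y^M=-\phi\hat p$. Moreover, by \eqref{eq:obs},
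\[
\iint_{Q_\omega}v^2+\phi|\hat p|_{L^2}^2=-(y^0,\hat u^1)
\le C|y^0|_{L^2}\Big(\iint_{Q_\omega}v^2+\phi|\hat p|_{L^2}^2\Big)^{1/2}.
\]
Both bounds in \eqref{eq:control} follow.

\subsection{The semilinear case}

We use the classical fixed point argument of \cite{FPZ95}. For $\zeta\in\R^{M\times N}$, let
$V_\zeta=V+f(\zeta)/\zeta$ entrywise, the quotient being $f'(0)$ at $0$. Then $V_\zeta$ depends
continuously on $\zeta$, and $\max|V_\zeta|\le A$. Let $v_\zeta$ and $y_\zeta$ be the control and the
state just constructed for the linear equation with potential $V_\zeta$.

The minimizer $\hat p$ solves an invertible linear system whose coefficients are continuous in
$\zeta$. Hence $\zeta\mapsto y_\zeta$ is continuous. This map has bounded range, by
\eqref{eq:control} and the inequality
$(1-kA)|y_\zeta^n|_{L^2}\le|y_\zeta^{n-1}|_{L^2}+k|\one_\omega v_\zeta^n|_{L^2}$. Brouwer's theorem
gives $\zeta$ with $y_\zeta=\zeta$. For this $\zeta$, the pair $(y_\zeta,v_\zeta)$ solves
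\eqref{eq:state} and satisfies \eqref{eq:control}. This proves Theorem~\ref{thm:control}.\qed

\section{Further remarks}\label{sec:remarks}

\subsection{The restriction on the time step}

In the proof of Proposition~\ref{prop:general}, the restriction on $k$ keeps the weights at
neighbouring times comparable and the numbers $\kappa_{ab}$ bounded. No remainder of the form
$ks^2|D_tu|^2$ has to be absorbed, in contrast with \cite{GCHS}. For $k\le Ch^\gamma$ with
$0<\gamma\le1$, Theorem~\ref{thm:control} gives a target of size $e^{-c/h^\gamma}$. Rates of this
form were obtained by spectral methods for linear autonomous equations in \cite{BHL11}. Here they
hold with time-dependent potentials and globally Lipschitz nonlinearities.

\subsection{The role of the dimension}

Lemma~\ref{lem:identity} and its proof are valid on $\Z^d$ for every $d$. Dimension one enters
through \eqref{eq:phi}: the weight $e^{\lambda\psi}$ is strictly convex outside $\cB_0$ for large
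$\lambda$. In higher dimension it need not be convex along the level sets of $\psi$, and a further
argument would be needed. We do not treat that case; see \cite{Per,LW}.

\end{document}
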